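\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\Sp}{\mathsf{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\hN}{\widehat{N}}
\newcommand{\lead}{\mathrm{lead}}
\newcommand{\one}{\mathbf{1}}

\title{Two Passes Suffice for Counting Triangles and Cliques\\ in Low-Degeneracy Graph Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bera and Seshadhri (PODS 2020) showed that the number $T$ of triangles in a stream of $m$ edges can be $(1\pm\eps)$-approximated in six passes and $\tO(m\kappa/T)$ space, where $\kappa$ is the degeneracy. Fichtenberger and Peng (PODS 2022) extended this to $r$-cliques, with $5r$ passes and $\tO(m\kappa^{r-2}/T)$ space.

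We reduce the number of passes to two for every fixed $r\ge3$. This is optimal, since one pass can require linear space even at constant degeneracy. We also determine the optimal space for every clique count. Our algorithm uses
\[
\tO\Big(\eps^{-2}\, m\cdot\min\Big\{1,\ \sqrt{\kappa^{r-3}/T},\ \kappa^{r-2}/T\Big\}\Big)
\]
bits, and for constant $\eps$ we prove a lower bound, valid for any constant number of passes, that matches up to polylogarithmic factors. The main tool is an orientation of out-degree $\tO(\kappa)$ in which the direction of an edge is decided by the part of the stream that follows it.
\end{abstract}

\section{Introduction}

Counting triangles in a stream of edges has been a test case for small-space graph algorithms since the work of Bar-Yossef, Kumar and Sivakumar~\cite{BKS}. With constantly many passes over an arbitrarily ordered stream, the worst-case space complexity is $\min\{m/\sqrt T,\,m^{3/2}/T\}$, up to logarithmic factors~\cite{CJ,MVV,BC}.

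Sparse graphs are much easier. Bera and Seshadhri~\cite{BS} proved that $\tO(m\kappa/T)$ space suffices on graphs of degeneracy $\kappa$, and that this is tight when $T\ge\kappa^2$. They conjectured the bound $\tO(m\kappa^{r-2}/T)$ for $r$-cliques, which Fichtenberger and Peng~\cite{FP} proved. Both algorithms follow adaptive query algorithms and spend a pass on each round of queries. The first makes six passes and the second makes $5r$. On the other side, only a single pass is known to be too few~\cite{BOV}. This leaves the following question.

\medskip
\emph{How many passes are needed to exploit low degeneracy in full, and how much space is then needed?}

\subsection{Our results and significance}

The input is a simple graph with $n$ vertices and $m$ edges. As in~\cite{BS}, it is given as a list of edges in an arbitrary order, and every pass reads the same list. The \emph{degeneracy} is the least $\kappa$ such that every subgraph has a vertex of degree at most $\kappa$. For triangles we prove the following.

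\begin{theorem}\label{thm:tri}
There is a two-pass algorithm that, on graphs of degeneracy at most $\kappa$, outputs a $(1\pm\eps)$-approximation to the triangle count $T$ with probability at least $2/3$, using space $\eps^{-2}(m\kappa/T)\log^{O(1)}n$.
\end{theorem}

This is a special case of our main theorem. Fix $r\ge3$, let $T$ now be the number of $r$-cliques, and put
\[
\Sp(m,\kappa,T)=
m\cdot\min\Big\{1,\sqrt{\frac{\kappa^{r-3}}{T}},\frac{\kappa^{r-2}}{T}\Big\}
=\begin{cases}
m & T\le\kappa^{r-3},\\
m\sqrt{\kappa^{r-3}/T} & \kappa^{r-3}\le T\le\kappa^{r-1},\\
m\kappa^{r-2}/T & T\ge\kappa^{r-1}.
\end{cases}
\]
A space bound that depends on $T$ presupposes some advice. The only advice we need is the amount of memory available.

\begin{theorem}\label{thm:main}
For every fixed $r\ge3$ there are a constant $C_r$ and a two-pass algorithm with the following properties. It is given $n$, $\eps\in(0,1)$ and a budget $W$, and uses $O(W)$ bits. With probability at least $2/3$, its output is at most $T$, and is at least $(1-\eps)T$ provided that
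\[
W\ \ge\ \eps^{-2}\,\Sp(m,\kappa,T)\,(2\log_2 n)^{C_r},
\]
where $\kappa$ is the degeneracy of the input.
\end{theorem}

For constant $\eps$, neither the space nor the number of passes can be improved.

\begin{theorem}\label{thm:lb}
Fix $r\ge3$, and let $m,\kappa,T$ be positive integers with $\kappa^2\le m$ and $T\le m\kappa^{r-2}$. There is a $T_0=\Theta(T)$ such that distinguishing $T_0$ from $2T_0$ $r$-cliques with probability $2/3$, in graphs with $O(m)$ edges and degeneracy $O(\kappa)$, requires $\Omega(\Sp(m,\kappa,T))$ bits for any constant number of passes.
\end{theorem}

\begin{theorem}[after \cite{BOV}]\label{thm:one}
Fix $r\ge 3$ and let $1\le T\le m$. Distinguishing $T$ from $2T$ $r$-cliques in one pass with probability $2/3$ requires $\Omega(m)$ bits, even in graphs with $O(m)$ edges and degeneracy at most $r-1$.
\end{theorem}

For example, if $\kappa$ is constant and $T=\Theta(m)$, one pass needs linear space while two passes need polylogarithmic space. Further passes never save more than polylogarithmic factors in the worst case.

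For $r\ge4$, Theorem~\ref{thm:main} improves the space of~\cite{FP} as well as the number of passes. At $T=\kappa^{r-2}$ the earlier bound is linear in $m$, and ours is $\tO(m/\sqrt\kappa)$. The results are also new for general graphs. Taking $\kappa=\Theta(\sqrt m)$ shows that the constant-pass complexity of $r$-clique counting is
\[
\widetilde\Theta\big(\min\{m,\ m^{(r+1)/4}/\sqrt T,\ m^{r/2}/T\}\big),
\]
which closes the gap left in~\cite{BC}.

\subsection{Main ideas}

Suppose first that $T\ge\kappa^{r-1}$. Finding cliques in two passes is easy. We sample vertices, sample edges at those vertices, and use the second pass to collect the edges among the sampled neighbors. Counting is harder, because a single vertex may lie in most of the cliques. Each clique has to be assigned to one of its vertices so that no vertex receives too many. In~\cite{BS,FP}, such an assignment is computed in extra passes after the clique has been found. We must compute it before we know which cliques we will see.

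An orientation of small out-degree yields a good assignment, so our task is to evaluate such an orientation locally. We use the order of the stream. From a vertex $v$ we grow a random tree along paths whose edges arrive in increasing order, and we stop following any branch that becomes a sizable fraction of its parent's subtree. An edge is directed toward the endpoint whose tree, started just after that edge, ends up larger. Cutting the large branches keeps the total size of all trees small. On the other hand, many out-edges at $v$ force the tree of $v$ to double, so the out-degrees are small.

A sampled vertex cannot afford to grow the tree of a neighbor that is much larger than its own. So it measures its own tree in the first pass, and uses that size to cap the trees of its neighbors in the second. Some directions inside a clique then remain unknown to it. We define the leader of a clique so that the true leader can recognize itself without them.

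When $T<\kappa^{r-1}$, the budget allows a different method. We store all edges at a sample of the vertices and use them to split each clique into a heavy \emph{core} and a well-spread remainder. The remainder is caught by vertex sampling, and the core by a random coloring. We store only those edges that could lie in a core, and the degeneracy bounds their number.

\section{Related Work}

Table~\ref{tab} lists the closest upper bounds for arbitrary-order streams. The three-pass algorithm of~\cite{FP} also handles deletions, which ours does not. For $r=3$, the middle range of $\Sp$ is the two-pass bound of~\cite{CJ,MVV}. The constant-pass lower bounds known before are $\Omega(\min\{m^{r/2}/T,\,m/T^{1/(r-1)}\})$ for cliques~\cite{BC} and $\Omega(m\kappa/T)$ for triangles when $T\ge\kappa^2$~\cite{BS}.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
\textbf{Pattern} & \textbf{Space} & \textbf{Passes} & \textbf{Source}\\
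\hline
triangle & $m/\sqrt T$ & 2 & \cite{CJ,MVV}\\
triangle & $m\kappa/T$ & 6 & \cite{BS}\\
$r$-clique & $m^{r/2}/T$ & 2 ($r$ even), 4 ($r$ odd) & \cite{BC}\\
$r$-clique & $m^{r/2}/T$ & 3 & \cite{FP}\\
$r$-clique & $m\kappa^{r-2}/T$ & $5r$ & \cite{FP}\\
\hline
$r$-clique & $\Sp(m,\kappa,T)$ & 2 & Theorem~\ref{thm:main}\\
\hline
\end{tabular}
\caption{Upper bounds, omitting factors polynomial in $\log n$ and $1/\eps$.}\label{tab}
\end{table}

L\"uderssen, Neumann and Peng~\cite{LNP} count four-cycles in low-degeneracy graphs in two passes. The need for advice has been studied for arboricity by Eden, Rubinfeld and Vasilyan~\cite{ERV}, and for the triangle count in random-order streams by Etgar et al.~\cite{EGLM}. Unlike those algorithms, ours does not certify that its advice was adequate.

We use several existing ideas. Assigning cliques to light subcliques comes from Eden, Ron and Seshadhri~\cite{ERS} and from~\cite{BS}. Sampling vertices and then their edges is the scheme of Kallaugher and Price~\cite{KP} and Jayaram and Kallaugher~\cite{JK}. A vertex sample serves as a heaviness oracle in~\cite{MVV}, and sampling by colors is due to Pagh and Tsourakakis~\cite{PT}. The maximal-set argument of Lemma~\ref{lem:spread} is familiar from work on spread families~\cite{ALWZ}. We combine estimates by a one-sided version of Catoni's method~\cite{Cat}.

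Orientations of small out-degree have been studied for local computation algorithms, where the worst-case cost is polynomial even on forests~\cite{MRS}. Pruning the heaviest branches of a local tree also appears in the parallel orientation algorithm of Ghaffari and Grunau~\cite{GG}. We are not aware of an earlier construction with the properties of Lemma~\ref{lem:profile}.

\section{Notation and Preliminaries}

The vertex set of $G=(V,E)$ is $[n]$. We identify each edge with its position in the stream, a number in $[m]$. Throughout, $r$ is fixed, implicit constants may depend on it, and $\tO$ hides powers of $\log n$. A word has $O(\log n)$ bits. Expected space means the expectation of the peak space. We do not restrict running time.

A graph of degeneracy at most $\kappa$ has a vertex order $\prec$ in which each vertex $v$ has $d^+_v\le\kappa$ later neighbors. We use this order only in the analysis.

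\begin{lemma}[cf.~\cite{CN}]\label{lem:cn}
Let $G$ have degeneracy at most $\kappa$. Then $\sum_{uv\in E}\min\{w_u,w_v\}\le\kappa\sum_v w_v$ for all weights $w_v\ge0$. For $j\ge2$, the number of $j$-cliques is at most $m\kappa^{j-2}$.
\end{lemma}
\begin{proof}
For the first claim, charge each edge to its earlier endpoint. For the second, a clique is specified by the edge between its first two vertices and by $j-2$ later neighbors of its first vertex.
\end{proof}

Our estimators receive two \emph{guesses} $\kappa\le2n$ and $t\le n^r$, both powers of two. The guesses are \emph{valid} if the degeneracy is at most $\kappa$ and $t\le T$. All sampling rates will be powers of two, so a hash function of constant independence with these rates takes $O(1)$ words. Most of the paper is devoted to the following statement.

\begin{proposition}\label{prop:basic}
For every pair of guesses there is a two-pass algorithm whose output $X\ge0$ satisfies $\EE X=T$ on every graph. If the guesses are valid, then $\EE X^2=O(T^2\log^{3r}n)$ and the expected space is $\tO(1+\Sp(m,\kappa,t))$.
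\end{proposition}

If $t<\kappa^{r-3}$, we store the graph. Sections~\ref{sec:warm} and~\ref{sec:main} treat $t\ge\kappa^{r-1}$, and Section~\ref{sec:few} treats the remaining range. Section~\ref{sec:combine} deduces Theorem~\ref{thm:main}.

\section{Warm-up: Counting with a Leader Oracle}\label{sec:warm}

Let $t\ge\kappa^{r-1}$, and set $p=\kappa^{r-1}/t$ and $q=1/\kappa$, so that $pq^{r-1}=1/t$. Suppose that the edges have been oriented. Each $r$-clique $Q$ is then a tournament, so it has a vertex from which all of $Q$ can be reached by directed paths inside $Q$. In this section, an oracle names one such vertex, $\lead(Q)$, free of charge.

\begin{algorithm}[ht]
\caption{Estimator with a leader oracle}\label{alg:ideal}
\begin{algorithmic}[1]
\State Let $P$ contain each vertex with probability $p$, pairwise independently.
\State Pass 1: for each $v\in P$ and each edge $vu$, put $u$ in $N_v$ with probability $q$, independently.
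\State Pass 2: store each edge that has both endpoints in the same set $N_v$.
\State Return $X=t\cdot|\{(v,Q): v\in P,\ Q\text{ an $r$-clique},\ \lead(Q)=v,\ Q\setminus\{v\}\subseteq N_v\}|$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:ideal}
We have $\EE X=T$ and $\EE X^2\le tT^2$. If all out-degrees are at most $K$, then $\Var X\le tT(1+rK/\kappa)^{r-1}$. If the degeneracy is at most $\kappa$, the expected number of stored edges is $O(pqm)=O(m\kappa^{r-2}/t)$.
\end{lemma}
\begin{proof}
Each clique is counted with probability $1/t$. Hence $\EE X=T$, and $X\le tT$ gives the second claim.

Let $v\in S$. At most $(rK)^{r-|S|}$ cliques with leader $v$ contain $S$, because the missing vertices can be added one at a time, each as an out-neighbor of a vertex already present. Two cliques with different leaders are counted independently. Two cliques with the same leader and $j$ further common vertices are both counted with probability $t^{-2}/(pq^j)$. Therefore
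\[
\Var X\le T\sum_{j=0}^{r-1}\binom{r-1}{j}\frac{(rK)^{r-1-j}\kappa^j}{p}
=\frac{T(rK+\kappa)^{r-1}}{p}=tT(1+rK/\kappa)^{r-1}.
\]
The first pass stores $2pqm$ edges in expectation. There are at most $m\kappa$ triangles, so the second pass stores at most $3m\kappa\,pq^2=3pqm$ edges in expectation.
\end{proof}

\section{The Main Algorithm}\label{sec:main}

We now implement the oracle within the same two passes. We first state what we need and analyze the algorithm, and then give the construction in Section~\ref{sec:trees}. Put
\[
L=\lceil(r+2)\log_2n\rceil+2,\qquad M=2^L,\qquad K=96\kappa L^3 .
\]

\begin{definition}\label{def:lead}
A \emph{profile} of a vertex $v$ is a non-increasing function $\phi_v:\{0,\dots,m\}\to[M]$. Write $\Phi_v=\phi_v(0)$. Given a profile for each vertex, direct the edge $e=uv$ from $u$ to $v$ if $(\phi_u(e),u)<(\phi_v(e),v)$ lexicographically. The \emph{top set} of a clique $Q$ consists of the vertices from which all of $Q$ is reachable inside $Q$. The \emph{leader} $\lead(Q)$ is the vertex $v$ of the top set with the largest $(\Phi_v,v)$.
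\end{definition}

\begin{lemma}[Profile lemma]\label{lem:profile}
There are random profiles, independent for different vertices, with the following properties.
\begin{enumerate}
\item[(a)] Given $v$ and $B\ge2$, the function $\min\{\phi_v,B\}$ can be generated in one pass using $O(\min\{\Phi_v,B\}-1)$ words. In particular, nothing is stored if $\Phi_v=1$.
\end{enumerate}
If the degeneracy is at most $\kappa$, then also:
\begin{enumerate}
\item[(b)] $\EE\sum_v(\Phi_v-1)\le3m/\kappa$.
\item[(c)] With probability at least $1-n^{-r}$, all out-degrees are at most $K$.
\end{enumerate}
\end{lemma}

We take the \emph{largest} $\Phi_v$ in Definition~\ref{def:lead} so that the leader can verify its status from truncated profiles.

\begin{lemma}\label{lem:trunc}
Let $v\in Q$, and put $\phi'_u=\min\{\phi_u,\Phi_v+1\}$ for $u\in Q$. Then $v$ is the leader of $Q$ under $\phi$ if and only if it is the leader under $\phi'$.
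\end{lemma}
\begin{proof}
Call $u$ \emph{low} if $\Phi_u\le\Phi_v$. The low vertices are the same under $\phi$ and $\phi'$, and so are their profiles. All values of a low profile are at most $\Phi_v$, so an edge with a low endpoint has the same direction in both cases.

The top set of a tournament is its unique nonempty strongly connected subset whose edges to the other vertices all point outward. Suppose $v$ is the leader under one of $\phi,\phi'$. Then the top set consists of low vertices, and all edges touching it keep their directions under the other. So it remains the top set, with the same values $\Phi_u$, and $v$ remains the leader.
\end{proof}

\begin{algorithm}[ht]
\caption{Two-pass estimator for $t\ge\kappa^{r-1}$}\label{alg:main}
\begin{algorithmic}[1]
\State Run Algorithm~\ref{alg:ideal}, keeping the position of every stored edge. In addition:
\State Pass 1: generate $\phi_v$ for every $v\in P$.
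\State Pass 2: for every $u\in\bigcup_vN_v\setminus P$, generate $\min\{\phi_u,B_u\}$, where $B_u=1+\max\{\Phi_v:u\in N_v\}$.
\State Answer each question ``is $\lead(Q)=v$?'' by Lemma~\ref{lem:trunc}.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Proposition~\ref{prop:basic} for $t\ge\kappa^{r-1}$]
Imagine all profiles drawn in advance, independently of $P$ and the sets $N_v$. Algorithm~\ref{alg:main} reveals parts of them. Conditioned on the profiles, its output is that of Algorithm~\ref{alg:ideal} for a fixed orientation and fixed leaders. Hence $\EE X=T$. For valid guesses, Lemmas~\ref{lem:ideal} and~\ref{lem:profile}(c) give
\[
\EE X^2\le T^2+tT(1+96rL^3)^{r-1}+n^{-r}\,tT^2=O(T^2\log^{3r}n).
\]
By (a) and (b), the profiles of the first pass take $O(p\,\EE\sum_v(\Phi_v-1))=O(pqm)$ words in expectation. The profiles of the second pass take
\[
O\Big(\sum_{v\in P}\sum_{u\in N_v}\big(1+\min\{\Phi_u-1,\Phi_v-1\}\big)\Big)
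\]
words. By Lemma~\ref{lem:cn}, the expectation of this is $O\big(pq\,(m+\kappa\,\EE\sum_v(\Phi_v-1))\big)=O(pqm)$. So the total is $O(1+m\kappa^{r-2}/t)$ words in expectation.
\end{proof}

\subsection{Constructing the profiles}\label{sec:trees}

Let $\delta=1/(4\kappa)$ and $J=4L$. For a vertex $v$ and a time $a\in\{0,\dots,m\}$, we define a random rooted tree $\cT(v,a)$ that grows as the edges after position $a$ arrive. Its nodes are labeled by vertices of $G$, and labels may repeat. At time $a$ it is a single node labeled $v$. Nodes may become \emph{frozen}, permanently. A node is \emph{active} if neither it nor any of its ancestors is frozen. The arrival of an edge $xy$ triggers two operations.
\begin{enumerate}
\item \emph{Grow.} Each active node labeled $x$ or $y$ receives, with probability $\delta$ and independently of all else, a new child labeled by the other endpoint. The new nodes do not react to this edge.
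\item \emph{Freeze.} Each active non-root node is frozen if its subtree has at least a $1/J$ fraction of the nodes in its parent's subtree. These tests are made simultaneously.
\end{enumerate}
Frozen subtrees stay in the tree and count toward its size.

A child of the root that is born at the edge $e=vu$ evolves as a copy of $\cT(u,e)$ until it is frozen. We can therefore couple all starting times for the same $v$. For each edge $e=vu$, draw a bit $b_e$ with $\Pr[b_e=1]=\delta$ and a copy $\mathcal C_e$ of $\cT(u,e)$ run to the end of the stream, all independently. Let $z_e$ be the final size of $\mathcal C_e$. In $\cT(v,a)$, the root has a child for each $e>a$ with $b_e=1$, and the subtree of this child follows $\mathcal C_e$ until the child is frozen. Define
\[
\phi_v(a)=\min\{M,\ \text{final size of }\cT(v,a)\}.
\]
Different vertices $v$ use independent randomness.

\begin{lemma}\label{lem:tree}
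The following hold for every outcome.
\begin{enumerate}
\item[(i)] If $a\le a'$, then at all times from $a'$ on, $\cT(v,a')$ is contained in $\cT(v,a)$. Moreover, every unfrozen child of the root of $\cT(v,a')$ is unfrozen in $\cT(v,a)$. In particular, $\phi_v$ is non-increasing.
\item[(ii)] If the final size of the tree is less than $2^j$, then the root has at most $2Jj$ frozen children.
\item[(iii)] If the final size is $Z$, then the subtree of each child of the root has size at most $1+2(Z-1)/J$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Induct on time. A child that is born or grows in $\cT(v,a')$ does the same in $\cT(v,a)$, so containment persists. If it is not frozen in $\cT(v,a')$ at this step, its size is less than $|\cT(v,a')|/J\le|\cT(v,a)|/J$. So it is not frozen in $\cT(v,a)$ either.

(ii) Consider the children frozen at steps when the size of the tree lies in $[2^i,2^{i+1})$. Each has size at least $2^i/J$, and all are present at the last such step. So there are fewer than $2J$ of them. Sum over $0\le i<j$.

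(iii) Suppose the subtree has more than one node, and consider the last step at which it grew. Before that step the child was unfrozen and the whole tree had at most $Z-1$ nodes, so the subtree had fewer than $(Z-1)/J$ nodes. One step at most doubles a subtree.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:profile}(a)]
We may assume $B\le M$. We maintain a starting time $a$, initially $0$, and the current tree $\cT(v,a)$ with the birth time of each node. The birth times record the past size of every subtree. By Lemma~\ref{lem:tree}(i), for $a'\ge a$ the tree $\cT(v,a')$ follows each $\mathcal C_e$ no longer than $\cT(v,a)$ does. So we can reconstruct the current state of $\cT(v,a')$ from what we store.

Whenever the size reaches $B$, we replace $a$ by the least $a'>a$ for which the current size of $\cT(v,a')$ is less than $B$, and prune the tree accordingly. Such an $a'$ exists, since a tree started at the present time has size one. At the end, $\phi_v(a')\ge B$ for all $a'<a$, and $\phi_v(a')$ can be computed exactly for all $a'\ge a$.

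The stored tree is always contained in $\cT(v,0)$ and has at most $2(B-1)$ nodes. We allocate memory only when the root first receives a child. This gives the space bound.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:profile}(b)]
Fix $v$, and let $Z$ be the final size of $\cT(v,0)$. Let $h$ be the number of edges $e=vu$ with $v\prec u$ and $b_e=1$. If $h\le L=J/4$, then by Lemma~\ref{lem:tree}(iii) the children born at these edges contribute at most $h+(Z-1)/2$ nodes. A child born at any other edge $e$ contributes at most $z_e$. Rearranging and truncating at $M$, we get in all cases
\[
\Phi_v-1\le 2h+2\sum_{e=vu:\ u\prec v}b_e\min\{z_e,M\}+M\cdot\one[h>L].
\]
Here $\EE h=\delta d_v^+$, and
\[
\Pr[h>L]\le\binom{d_v^+}{L+1}\delta^{L+1}\le\delta d_v^+(\delta\kappa)^L\le\delta d_v^+/M .
\]
Also $b_e$ is independent of $z_e$, and $\EE\min\{z_e,M\}=\EE\phi_u(e)\le\EE\Phi_u$. Put $F=\sum_v\EE(\Phi_v-1)$, which is finite. Summing over $v$ gives
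\[
F\le3\delta m+2\delta\sum_ud_u^+\,\EE\Phi_u\le5\delta m+2\delta\kappa F=5\delta m+F/2 .
\]
Thus $F\le10\delta m\le3m/\kappa$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:profile}(c)]
Fix $v$. For each edge $e=vu$, define
\[
\xi_e=b_e\cdot\one[\phi_v(e)<M,\ \phi_v(e)\le z_e],\qquad
\eta_e=\one[\phi_v(e)<M,\ \phi_v(e)\le\phi_u(e)].
\]
If $\Phi_v<M$, the out-degree of $v$ is at most $\sum_e\eta_e$. We first bound $\sum_e\xi_e$ for every outcome, and then compare the two sums.

Fix $0\le j<L$, and consider the edges with $\xi_e=1$ and $2^j\le\phi_v(e)<2^{j+1}$. Let $e_0$ be the earliest. Each of the others gives a child of the root of $\cT(v,e_0)$, whose subtree reaches size at least $2^j$ unless the child is frozen. The final size of $\cT(v,e_0)$ is less than $2^{j+1}$. Hence at most one of these children is never frozen, and by Lemma~\ref{lem:tree}(ii) at most $2JL=8L^2$ are frozen. Summing over $j$,
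\[
\sum_e\xi_e\le L(2+8L^2)\le10L^3 .
\]

Now reveal the triples $(b_e,\mathcal C_e,\phi_u(e))$ in decreasing order of $e$. They are independent, because the graph is simple and different vertices use independent randomness. The triples after $e$ determine $\phi_v(e)$. Also $b_e$, $\min\{z_e,M\}$ and $\phi_u(e)$ are independent, and the last two have the same distribution. So, conditioned on the triples after $e$, the variables $\eta_e$ and $\xi_e$ are independent, with means $\mu$ and $\delta\mu$ for some $\mu$. The conditional expectation of $(1+\delta\eta_e/2)(1-\xi_e/2)$ is therefore $1-\delta^2\mu^2/4\le1$. Multiplying over $e$,
\[
\EE\Big[(1+\delta/2)^{\sum_e\eta_e}\,2^{-\sum_e\xi_e}\Big]\le1 .
\]
Since $1+\delta/2\ge2^{\delta/2}$ and $\delta K/2=12L^3$, Markov's inequality gives
\[
\Pr\Big[\sum_e\eta_e\ge K\Big]\le2^{10L^3-12L^3}\le1/M .
\]
Finally, by (b), the probability that some vertex has $\Phi_v=M$ is at most $3m/(M-1)\le3n^2/M$. The total failure probability is at most $(n+3n^2)/M\le n^{-r}$.
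\end{proof}

\section{Graphs with Few Cliques}\label{sec:few}

Now let $\kappa^{r-3}\le t<\kappa^{r-1}$, and let $s$ be the largest power of two with $\kappa^{r-3}s^2\le t$. Then $1\le s\le\kappa/2\le n$ and $m/s\le2\Sp(m,\kappa,t)$. A \emph{sample} is a set that contains each vertex with probability $1/s$, $2r$-wise independently.

For a clique $S$ with $0\le|S|\le r$, let $T_S$ be the number of $r$-cliques containing it. For a sample $Z$, put
\[
N_Z(S)=|\{Q\supseteq S:\ Q\text{ is an $r$-clique and }Q\setminus S\subseteq Z\}| .
\]
This number is determined by the edges that touch $Z$, and its mean is $T_Ss^{|S|-r}$. Let $\nu(S)$ be the largest integer with $\Pr[N_Z(S)\ge\nu(S)]\ge3/4$. The next lemma bounds the overlaps among the cliques on which $\nu$ is small.

\begin{lemma}\label{lem:spread}
Let $\gamma=2^{r+4}$ and let $y$ be a positive integer. Let $\mathcal G_y$ be the family of $r$-cliques all of whose subsets $S$ satisfy $\nu(S)\le y$. Then every set $S$ of at most $r$ vertices lies in at most $y(\gamma s)^{r-|S|}$ members of $\mathcal G_y$.
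\end{lemma}
\begin{proof}
Let $g(S)$ be the number of members containing $S$. Suppose that $S$ is an inclusion-maximal counterexample, and put $k=r-|S|$. Then $k\ge1$. By maximality, $g(S\cup A)\le g(S)/(\gamma s)^{|A|}$ for every nonempty $A$ disjoint from $S$.

Let $Y$ count the members $Q\supseteq S$ with $Q\setminus S\subseteq Z$. Then $\EE Y=g(S)s^{-k}>2y$. Summing over the members $Q\supseteq S$,
\[
\Var Y\le\sum_{Q}\ \sum_{\emptyset\ne A\subseteq Q\setminus S}g(S\cup A)\,s^{|A|-2k}\le\frac{2^r}{\gamma}(\EE Y)^2=\frac{(\EE Y)^2}{16}.
\]
By Chebyshev's inequality, $N_Z(S)\ge Y>y$ with probability at least $3/4$. So $\nu(S)>y$. This is impossible, since $S$ lies in a member of $\mathcal G_y$.
\end{proof}

Take independent samples $Z_1,\dots,Z_R$, where $R=\Theta(\log n)$ is odd, and let $\hN(S)$ be the median of the numbers $N_{Z_i}(S)$. With probability at least $1-n^{-r}$,
\begin{equation}\label{eq:good}
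\nu(S)\le\hN(S)\le4T_Ss^{|S|-r}\qquad\text{for all cliques $S$ with $|S|\le r$.}
\end{equation}
Indeed, for a single sample each inequality fails with probability at most $1/4$. The Chernoff bound and a union bound over $S$ then give~\eqref{eq:good}.

\begin{definition}
The \emph{core} $C(Q)$ of an $r$-clique $Q$ is the subset $S\subseteq Q$ that maximizes $\hN(S)$, with ties broken by a fixed rule. The \emph{class} of $Q$ is the pair $(k,y)$, where $k=|C(Q)|$ and $y$ is the power of two with $y\le\hN(C(Q))<2y$.
\end{definition}

Since $\hN(Q)=1$, we have $1\le y\le n^r$, so there are $O(\log n)$ classes. For each class we choose a number of colors $c$. If $k\le2$, let $c=1$. Otherwise let $c$ be the largest power of two not exceeding
\[
\max\big\{1,\ \min\{s,\ t/(ys^{r-2})\}\big\}.
\]
Draw a fresh sample $Z$. For each class, also draw a uniform $2r$-wise independent coloring of $V$ with $c$ colors, independently of the samples. A clique $Q$ is \emph{caught} if $Q\setminus C(Q)\subseteq Z$ and $C(Q)$ is monochromatic in the coloring of its class. Given $Z_1,\dots,Z_R$, this happens with probability $\pi=s^{k-r}c^{1-k}$. Let $X_{k,y}$ be the number of caught cliques in class $(k,y)$, divided by $\pi$. The estimator is $X=\sum_{k,y}X_{k,y}$.

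Call an edge $e$ \emph{$(k,y)$-rich} if, for some $i\le R$, there are at least $y$ sets $A\subseteq Z_i\setminus e$ of size $r-k$ such that $A\cup e$ is a clique.

\begin{algorithm}[ht]
\caption{Two-pass estimator for $\kappa^{r-3}\le t<\kappa^{r-1}$}\label{alg:few}
\begin{algorithmic}[1]
\State Pass 1: store all edges that touch $Z\cup Z_1\cup\dots\cup Z_R$.
\For{each edge $e$ in Pass 2}
\State Count the caught cliques with core $e$, by class.
\State Store $e$ if it is rich and monochromatic for some class $(k,y)$ with $k\ge3$.
\EndFor
\State Using the stored edges, count the caught cliques with $k\ne2$, by class.
\State Return $X$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:fewspace}
Algorithm~\ref{alg:few} computes $X$. If the degeneracy is at most $\kappa$, its expected space is $\tO(1+m/s)$.
\end{lemma}
\begin{proof}
After the first pass we can test richness, and compute the core and class of any given clique. All edges of a caught clique that are not inside its core touch $Z$, so they are stored. This settles the case $k\le1$. If $k=2$, the only other edge is the core itself, and the clique is counted when that edge arrives. If $k\ge3$, every edge of the core is monochromatic. It is also rich, because $N_{Z_i}(C(Q))\ge y$ for some $i$. So it is stored. Candidate cliques can be enumerated in $\tO(1)$ working space.

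The first pass stores $O(Rm/s)$ edges in expectation. Now fix a class with $k\ge3$. By Lemma~\ref{lem:cn}, there are at most $m\kappa^{r-k}$ cliques of size $r-k+2$. By Markov's inequality, the expected number of rich edges is therefore $O(Rm(\kappa/s)^{r-k}/y)$. It is also at most $m$. Independently of its richness, an edge is monochromatic with probability $1/c\le2/s+2ys^{r-2}/t$. Since $t\ge\kappa^{r-3}s^2$, the expected number of edges stored for this class is at most
\[
\frac{2m}{s}+O\Big(\frac{Rm\,\kappa^{r-k}s^{k-2}}{t}\Big)
\le\frac{2m}{s}+O\Big(\frac{Rm}{s}\Big(\frac s\kappa\Big)^{k-3}\Big)=O\Big(\frac{Rm}{s}\Big).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:fewvar}
Fix $Z_1,\dots,Z_R$ satisfying~\eqref{eq:good}. Then $\Var X_{k,y}=O(T^2+tT)$ for every class.
\end{lemma}
\begin{proof}
The class is contained in $\mathcal G_{2y}$. By Lemma~\ref{lem:spread},
\begin{equation}\label{eq:load}
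\text{every set $S$ lies in $O(ys^{r-|S|})$ members of the class.}
\end{equation}
By~\eqref{eq:good}, the core $C$ of a member has $T_C\ge ys^{r-k}/4$. Since $\sum_{|C|=k}T_C=\binom rkT$, the class has $O(T/(ys^{r-k}))$ distinct cores. Given a set $A$, apply~\eqref{eq:load} to $C\cup A$ for each core $C$ disjoint from $A$. This shows that
\begin{equation}\label{eq:outside}
\text{$O(T/s^{|A|})$ members $Q'$ satisfy $A\subseteq Q'\setminus C(Q')$.}
\end{equation}

For members $Q,Q'$, let $i=|C(Q)\cap C(Q')|$ and $j=|(Q\setminus C(Q))\cap(Q'\setminus C(Q'))|$. Both are caught with probability $\pi^2s^jc^{\max\{i-1,0\}}$, so
\[
\Var X_{k,y}=\sum_{Q,Q'}\big(s^jc^{\max\{i-1,0\}}-1\big).
\]
Fix $Q$. There are $O(1)$ possibilities for the two intersections. If $c=1$ or $i\le1$, the summand is less than $s^j$, and by~\eqref{eq:outside} these terms total $O(T)$. If $c>1$ and $i\ge2$, then $c\le s$ and $c\le t/(ys^{r-2})$. By~\eqref{eq:load}, each choice of the two intersections then contributes
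\[
O(ys^{r-i-j})\cdot s^jc^{i-1}=O(ys^{r-2}c)=O(t).
\]
Summing over $Q$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:basic} for $\kappa^{r-3}\le t<\kappa^{r-1}$]
Given $Z_1,\dots,Z_R$, the classes partition the cliques, so the conditional mean of $X$ is $T$. Suppose that the guesses are valid. If~\eqref{eq:good} holds, Lemma~\ref{lem:fewvar} and the triangle inequality for standard deviations bound the conditional second moment by $O(T^2\log^2n)$. Otherwise we use $X\le s^rT$, which bounds it by $s^rT^2\le n^rT^2$. The second case has probability at most $n^{-r}$. Lemma~\ref{lem:fewspace} gives the space bound.
\end{proof}

\section{Combining the Estimates}\label{sec:combine}

It remains to obtain accuracy $\eps$ without knowing the right guesses. We use the fact that every estimator is nonnegative and unbiased, whether or not its guesses are valid.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
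Let $\Gamma=O(\log^2n)$ be the number of pairs of guesses. Let $\Lambda=O(\log^{3r}n)$ be such that $\EE X^2\le\Lambda T^2$ for valid guesses. For each pair, with $t$ its guess for $T$, put
\[
\lambda=\frac{\eps}{4\Lambda t},\qquad N=\big\lceil160\,\Lambda\,\eps^{-2}\ln(10\Gamma)\big\rceil .
\]
Run $N$ independent copies $X_1,\dots,X_N$ of the estimator in parallel, and form
\[
Y=\frac1{\lambda N}\Big(\sum_{i=1}^N\ln(1+\lambda X_i)-\ln(10\Gamma)\Big).
\]
All pairs run in parallel, and a pair is abandoned if it needs more than $W/\Gamma$ bits. Output the maximum of $0$ and the values $Y$ of the remaining pairs.

For every pair, $\EE\prod_i(1+\lambda X_i)=(1+\lambda T)^N\le e^{\lambda NT}$. Markov's inequality gives $\Pr[Y>T]\le1/(10\Gamma)$. So the output is at most $T$ with probability at least $9/10$.

For the lower estimate we may assume $T\ge1$. Let $\kappa$ be the true degeneracy. Consider the pair whose first guess lies in $[\kappa,2\kappa)$ and whose second satisfies $T/2<t\le T$. This pair is valid. We have $\Sp(m,\kappa,T)\ge1$, because $T\le m\kappa^{r-2}$ and $\kappa\le m$. So its copies use $\tO(\eps^{-2}\Sp(m,\kappa,T))$ bits in expectation. If $C_r$ is large enough, the pair is abandoned with probability at most $1/10$.

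The variable $X'=\lambda^{-1}\ln(1+\lambda X)$ satisfies $X-\lambda X^2/2\le X'\le X$ and $X'\ge0$. Hence
\[
\EE X'\ge T-\lambda\Lambda T^2/2\ge(1-\eps/4)T,\qquad \Var X'\le\Lambda T^2 .
\]
By Chebyshev's inequality, the average of the $N$ copies of $X'$ is at least $(1-\eps/2)T$ with probability at least $9/10$. Also $\ln(10\Gamma)/(\lambda N)\le\eps T/40$. In that case $Y\ge(1-\eps)T$, with enough slack to round the logarithms down. The total failure probability is at most $3/10$.
\end{proof}

Theorem~\ref{thm:tri} follows, because $\Sp(m,\kappa,T)\le m\kappa/T$ when $r=3$.

\section{Lower Bounds}

We use two standard results on randomized communication with error $1/3$. If Alice and Bob hold sets $A,B\subseteq[N]$ with $|A\cap B|\le1$, deciding whether the sets intersect takes $\Omega(N)$ bits~\cite{KS,Raz}. If Alice holds $x\in\{0,1\}^N$ and Bob holds $j\in[N]$, a single message from Alice that lets Bob determine $x_j$ has $\Omega(N)$ bits~\cite{KNR}. The first construction below takes a triangle instance in the style of~\cite{CJ,BC,BS} and joins it to a complete multipartite graph.

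\begin{proof}[Proof of Theorem~\ref{thm:lb}]
If $T<\kappa^{r-3}$, first replace $\kappa$ by $\lfloor T^{1/(r-3)}\rfloor$. The parameters $g,s$ below are then $O(1)$, and we will obtain the bound $\Omega(m)$. So assume $T\ge\kappa^{r-3}$, and put
\[
g=\Big\lceil\frac{T}{\kappa^{r-1}}\Big\rceil,\quad
s=\min\Big\{\kappa,\Big\lceil\sqrt{T/\kappa^{r-3}}\Big\rceil\Big\},\quad
h=\Big\lfloor\frac\kappa s\Big\rfloor,\quad
\ell=\Big\lceil\frac m{g\kappa}\Big\rceil,\quad
T_0=gs^2\kappa^{r-3}.
\]
Considering the cases $T\le\kappa^{r-1}$ and $T>\kappa^{r-1}$ separately gives $T\le T_0\le4T$ and $m/(gs)=\Omega(\Sp(m,\kappa,T))$. The hypotheses give $g\kappa=O(m)$.

Take disjoint vertex sets $X_1,\dots,X_h,Y_1,\dots,Y_h$ of size $s$, sets $D_1,\dots,D_\ell$ of size $g$, and sets $U_1,\dots,U_{r-3}$ of size $\kappa$. The fixed edges join each $X_j$ completely to $Y_j$, and each $U_i$ completely to all vertices outside $U_i$. The players hold $A,B\subseteq[\ell]\times[h]$. For each $(i,j)\in A$, Alice joins $D_i$ completely to $X_j$. For each $(i,j)\in B$, Bob joins $D_i$ completely to $Y_j$.

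The set $\bigcup_iD_i$ is independent, and at most $(r-1)\kappa$ vertices lie outside it. So the degeneracy is at most $(r-1)\kappa$, and there are $O(\ell g\kappa+\kappa^2)=O(m)$ edges. The graph is $r$-partite. An $r$-clique consists of one vertex from each of $U_1,\dots,U_{r-3}$ and one vertex from each of $D_i,X_j,Y_j$, for some $(i,j)\in A\cap B$. Thus there are exactly $T_0|A\cap B|$ cliques. Add a disjoint copy of the instance with $A=B=\{(1,1)\}$, so that the count is $T_0$ or $2T_0$.

The players can simulate a constant-pass algorithm by exchanging its memory a constant number of times. Hence its space is $\Omega(\ell h)=\Omega(m/(gs))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Alice holds $x\in\{0,1\}^m$ and inserts the disjoint edges $u_iv_i$ for which $x_i=1$. Bob holds $j$. He inserts a clique $D$ on $r-3$ new vertices and joins it to $u_j$ and $v_j$. He then adds $T$ pairwise nonadjacent vertices, each joined to all of $D\cup\{u_j,v_j\}$. The graph has $O(m)$ edges, degeneracy at most $r-1$, and exactly $x_jT$ $r$-cliques. Bob also inserts a disjoint copy of his part together with its edge $u_jv_j$, which adds $T$ cliques. The memory of a one-pass algorithm after Alice's edges now lets him determine $x_j$.
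\end{proof}

\section{Future Directions}

For constant accuracy, the space and pass complexities of clique counting are now determined up to polylogarithmic factors in the space. We have not determined the optimal dependence on $\eps$. In particular, we do not know whether the factor $\eps^{-2}$ is necessary when $T<\kappa^{r-1}$.

Algorithm~\ref{alg:main} relies on the absence of deletions, and on both passes seeing the edges in the same order. It would be interesting to know whether either assumption can be dropped.

\medskip
\emph{Can triangles be counted in two passes and $\tO(m\kappa/T)$ space when edges may be deleted?}
\medskip

Finally, Lemma~\ref{lem:profile} says nothing specific about cliques. It may save passes for other streaming problems whose algorithms begin with a degeneracy ordering.

\end{document}
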